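\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\renewcommand{\d}{{\rm d}}
\renewcommand{\Im}{\mathop{\rm Im}\nolimits}
\renewcommand{\Re}{\mathop{\rm Re}\nolimits}
\newcommand{\ve}{\varepsilon}
\newcommand{\F}{{\cal F}}
\newcommand{\D}{{\cal D}}
\newcommand{\st}{{\sigma^2}}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\arcosh}{arcosh}

\begin{document}

\title{Correspondence principle in area tensor Regge calculus with the full SO(4) connection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The quantum measure in area tensor Regge calculus should reproduce canonical quantisation in the continuous time limit and should be proportional to the exponential of the exact Regge action. These two principles were thought to be compatible only if the action is split into selfdual and antiselfdual parts. We show that they hold together for the unsplit SO(4) action. Among the area measures of polynomial growth which weight a tensor by its area alone, exactly one achieves this. It is positive and discrete: the area takes the values $s=6,8,10,\ldots$ with the weights $2s(s^2-4)(s^2-16)$. The construction extends to any dimension and to Lorentzian signature, where timelike areas are discrete and spacelike ones continuous. The selfdual measures proposed earlier fail the canonical principle, and we give the factors which repair them. With a definite ordering of observables, the first and second moments of the area tensors are unchanged even when the measure does not factorise. When it does, all moments are unchanged and are those of an explicit positive distribution.
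\end{abstract}
\newpage

A quantum measure for Regge calculus with independent area tensors was obtained by Khatsymovsky \cite{K03}, following his treatment of three dimensions \cite{K94}. Its defining property is that it becomes the path integral of canonical quantisation when any one coordinate is made continuous. In Euclidean signature, up to normalisation,
\begin{equation}\label{mu0}
\begin{gathered}
\d\mu_0=\exp\Bigl(-\sum_{\st\in\F}\tau_\st\circ R_\st+i\sum_{\st\notin\F}v_\st\circ R_\st\Bigr)
\prod_{\st\notin\F}\d^6v_\st\prod_{\sigma^3}\D\Omega_{\sigma^3},\\
\langle\Psi\rangle=\int\Psi(-iv,\Omega)\,\d\mu_0,\qquad A\circ B=\tfrac12A_{ab}B^{ab}.
\end{gathered}
\end{equation}
The connections $\Omega_{\sigma^3}\in{\rm SO}(4)$ belong to the tetrahedra, $\D\Omega$ is the Haar measure, and the curvature $R_\st$ is the holonomy around the triangle $\st$. The set $\F$ consists of the $t$-like triangles, whose curvatures are determined by the others through the Bianchi identities. Their tensors $\tau$ are fixed. The other tensors $v$ are integrated, with the contours rotated by $v\to-iv$.

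The exponent in (\ref{mu0}) differs from the exact connection representation of the Regge action \cite{K89},
\begin{equation}\label{S}
S=\sum_\st S(v_\st,R_\st),\qquad S(v,R)=|v|\arcsin\frac{v\circ R}{|v|},\qquad|v|^2=v\circ v.
\end{equation}
The correspondence principle requires $S(v,R)$ in place of $v\circ R$. In \cite{K04} it was argued that this replacement is harmless for 3-component variables, and hence for an action split into selfdual and antiselfdual parts, but is impossible for (\ref{S}) itself. Subsequent work has used either the linear exponent \cite{K07} or the split action \cite{K09,K10,K26}. It was found in \cite{K09} that the area integrals with the split action contain additional terms which are absent for (\ref{mu0}). To our knowledge, no measure with either exact action has been shown to reproduce the area integrals of (\ref{mu0}).

The obstruction of \cite{K04} concerns the element $\d^6v=s^5\d s\,\d\omega$, where $v=s\omega$, $|\omega|=1$. The correspondence principle does not prescribe this element. We shall prove that both principles are satisfied by
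\begin{equation}\label{mu}
\begin{gathered}
\d\mu=\exp\Bigl(-\sum_{\st\in\F}S(\tau_\st,R_\st)+i\sum_{\st\notin\F}S(v_\st,R_\st)\Bigr)
\prod_{\st\notin\F}\d\rho(s_\st)\,\d\omega_\st\prod_{\sigma^3}\D\Omega_{\sigma^3},\\
\d\rho(s)=2s(s^2-4)(s^2-16)\sum_{j=0}^\infty\delta(s-6-2j)\,\d s,
\end{gathered}
\end{equation}
and that $\rho$ is unique up to normalisation. The continuous time limit of (\ref{mu0}) is taken from \cite{K03}. Our comparison with (\ref{mu0}) is exact and is made triangle by triangle.

It is convenient to let $v$ have $n$ components. For the action (\ref{S}) in $D$ dimensions $n=D(D-1)/2$ and $v\circ R=v\circ r$, where $r=(R-\bar R)/2$ and the bar denotes transposition. The case $n=3$ also covers each sector of the split action. There $r$ is the unit axis times the sine of the angle, and $v$ is the area vector $^\pm{\bf v}$ in the SU(2) version of \cite{K04} and $^\pm{\bf v}/2$ in the SO(3) version. We regularise the action as $sy$, where
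\begin{equation}\label{zy}
y=\arcsin z,\qquad z=x+i\ve,\qquad x=\omega\circ r,\qquad\ve\to+0.
\end{equation}
The principal branch maps $\Im z>0$ onto the half-strip $|\Re y|<\pi/2$, $\Im y>0$, and
\begin{equation}\label{ineq}
\sinh\Im y\geq\Im z,\qquad\cosh\Im y\geq|z|.
\end{equation}
For SO(4) tensors which are not bivectors, $|x|$ can exceed 1. The prescription (\ref{zy}) then selects the value of the action for which $e^{iS}$ decreases with the area.

Consider any real measure $\rho$ on $[0,\infty)$ of polynomial growth, that is, with $\int(1+s)^{-M}|\d\rho|<\infty$ for some $M$. Integration over one area tensor gives the kernel
\begin{equation}\label{K}
K_\rho(r)=\lim_{\ve\to+0}\int G_\rho(\omega\circ r+i\ve)\,\d\omega,\qquad
G_\rho(z)=\int e^{is\arcsin z}\,\d\rho(s).
\end{equation}
By (\ref{ineq}), $G_\rho$ is holomorphic in the upper half-plane and is bounded there by a constant times $(1+1/\Im z)^M$. Hence its boundary value $G_\rho(x+i0)$ exists as a distribution \cite[Sec.~3.1]{H}. So does $K_\rho$: for a test function $\varphi$,
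\begin{equation}\label{pair}
\int K_\rho\varphi\,\d^nr=\int G_\rho(x+i0)\psi(x)\,\d x,\qquad
\psi(x)=\int\!\d\omega\!\int\delta(x-\omega\circ r)\varphi(r)\,\d^nr.
\end{equation}

The equation $r=0$ is also solved by rotations through the angle $\pi$. As in the evaluations in \cite{K03,K09}, these are discarded by working on the sheet where all rotation angles are less than $\pi/2$. The components of $r$ are coordinates there. To be definite, we supply each integrated triangle with a smooth class function $\chi(R)=\chi(\bar R)\geq0$, supported in this sheet and equal to 1 when all angles are at most $\pi/3$.

The canonical principle amounts to the condition
\begin{equation}\label{crit}
K_\rho(r)=(2\pi)^n\delta^n(r).
\end{equation}
Indeed, if (\ref{crit}) holds, the area integrations give the same distribution in the connections as in (\ref{mu0}), on every lattice and for every choice of the direction $t$. The remaining factor, with the fixed tensors $\tau$, is taken with the exact action as in \cite{K04}. With either exponent it equals 1 on the constraint surface $R=1$, and it turns into the same $\delta$-functions of the constraints if the multipliers $\tau$ are integrated.

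Conversely, consider a $t$-like 3-prism in four dimensions. Set the Lagrange multipliers to zero, so that $\tau=0$ and the connections on the tetrahedra which are not $t$-like equal 1. The Hamiltonian of \cite{K03} then vanishes, and the canonical evolution is the identity. The successive triangles which cross the prism, three per time step, have curvatures $\bar\Omega_{k-1}\Omega_k$. The discrete evolution over $N$ steps is therefore $T^{3N}$, where $T$ is the convolution with $\chi K_\rho$. The measure contains no time step, so the continuous time limit is $N\to\infty$.

The distribution $\chi K_\rho$ is invariant under conjugation and inversion. It is real, since $G_\rho(-z^*)=G_\rho(z)^*$. Thus $T$ acts on the matrix elements of each irreducible representation as a real number $\lambda$. Let $\lambda_0$ correspond to the constants. A normalised $T^{3N}$ can tend to the identity only if $\lambda_0\neq0$ and $(\lambda/\lambda_0)^{3N}\to1$, that is, $\lambda=\lambda_0$ for all representations. Hence (\ref{crit}) is necessary, up to normalisation, wherever $\chi\neq0$.

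Let us first apply this criterion to $n=3$. Since $y=z+z^3/6+\ldots$, we have
\begin{equation}\label{three}
\int_0^\infty s^2e^{isy}\d s=-\frac{2i}{y^3}=-\frac{2i}{z^3}+\frac iz+\ldots,\qquad
\int_0^\infty e^{isy}\d s=\frac iy=\frac iz+\ldots
\end{equation}
The dots denote odd functions holomorphic for $|z|<1$, which cancel in (\ref{K}) between $\omega$ and $-\omega$. The displayed terms in $z$ are the integrals of $(s^2+1)e^{isz}$ and of $e^{isz}$. So for the Lebesgue measure and $|r|<1$,
\begin{equation}\label{coulomb}
\int e^{iS(v,R)}\frac{\d^3v}{(2\pi)^3}
=\int\Bigl(1+\frac1{|v|^2}\Bigr)e^{iv\circ r}\frac{\d^3v}{(2\pi)^3}
=\delta^3(r)+\frac1{4\pi|r|}.
\end{equation}
The last term is absent in \cite{K04} and is contained in the expansions of \cite{K09}. It arises with the regularisation of \cite{K04} as well, because $\delta''(\arcsin x)=\delta''(x)-\delta(x)$.

This term destroys the continuous time limit. It makes $\chi K$ a positive measure with a positive density near the identity, so that $|\lambda|<\lambda_0$ for every nontrivial representation. The normalised powers of $T$ then tend to the projector onto the constants. Thus the 3-dimensional and the split measures of \cite{K04} do not satisfy the canonical principle. Subtracting the two formulas (\ref{three}) gives the remedy: {\it for $n=3$, condition (\ref{crit}) holds on the whole sheet after the replacement}
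\begin{equation}\label{repair}
\d^3v\ \longrightarrow\ \bigl(1-|v|^{-2}\bigr)\,\d^3v.
\end{equation}

In four dimensions the difference $y^{-6}-z^{-6}$ is even, and none of its terms cancels between $\omega$ and $-\omega$. We therefore look for an exact identity. For $\Im z>0$ we have $-2iz=e^{-iy}(1-e^{2iy})$ and $|e^{iy}|<1$. The binomial series gives
\begin{equation}\label{main}
\int_0^\infty s^{n-1}e^{isz}\d s=\frac{(n-1)!}{(-iz)^n}
=\frac{2^n(n-1)!\,e^{iny}}{(1-e^{2iy})^n}=\int e^{isy}\,\d\rho_n(s),
\end{equation}
where
\begin{equation}\label{rhon}
\d\rho_n(s)=2^n\sum_{j=0}^\infty\frac{(n+j-1)!}{j!}\,\delta(s-n-2j)\,\d s.
\end{equation}
The weight at $s=n+2j$ equals $2\prod_{m=1}^{n-1}(s-n+2m)$, so $\rho_6$ is the measure in (\ref{mu}). Integration of (\ref{main}) over the directions yields, {\it for every $r$ and every $\ve>0$,}
\begin{equation}\label{exact}
\int e^{is\arcsin(\omega\circ r+i\ve)}\,\d\rho_n(s)\,\d\omega=\int e^{iv\circ r-\ve|v|}\,\d^nv.
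\end{equation}
Both sides converge absolutely, and the right-hand side tends to $(2\pi)^n\delta^n(r)$. Thus {\it the positive measure $\rho_n$ satisfies (\ref{crit}) with the unsplit action in any dimension.} In usual units the area is $8\pi G\hbar s$. The spacing of $s$ is 2 and the weight is $2s^{n-1}(1+O(s^{-2}))$, so the Lebesgue measure is recovered as $\hbar\to0$.

The equivalence extends to polynomials in the area tensors. For a homogeneous polynomial $P$ of degree $k$ define the ordered expression
\begin{equation}\label{order}
{:}P{:}=P(\omega)\,q_k,\qquad
q_{2m}=\prod_{l=0}^{m-1}\bigl[s^2-(n+2l)^2\bigr],\qquad
q_{2m+1}=\frac{s}{\cos y}\,q_{2m}.
\end{equation}
At $R=1$ it differs from $P(v)$ by terms of relative order $\hbar^2$. For $k=1$ it is the momentum $\partial S/\partial r$. At $s=n+2j$ we have $s^2-n^2=4j(n+j)$, whence $(s^2-n^2)\d\rho_n=\d\rho_{n+2}$ and $q_{2m}\d\rho_n=\d\rho_{n+2m}$. The factor $s/\cos y$ is produced by $-i\partial/\partial z$. Therefore (\ref{main}) with $n+2m$ in place of $n$, together with its derivative in $z$, gives
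\begin{equation}\label{insert}
\int{:}P{:}\,e^{isy}\,\d\rho_n\,\d\omega=\int P(v)e^{iv\circ r-\ve|v|}\d^nv
\ \longrightarrow\ (2\pi)^nP(-i\partial/\partial r)\,\delta^n(r).
\end{equation}
The same limit holds for the measure (\ref{repair}) at $|r|<1$. Indeed, its function $G$ differs from $G_{\rho_3}$ by an odd function holomorphic for $|z|<1$. Insertion of $q_k$ turns this difference into a function of parity $(-1)^{k+1}$, whose integral with $P(\omega)$ vanishes.

We turn to uniqueness. {\it If $\rho$ has polynomial growth and (\ref{crit}) holds in a ball $|r|<a$ with $a>1$, then $\rho=\rho_n$.} This applies to SO(4). There $|r|^2=\sin^2\alpha_1+\sin^2\alpha_2$, where $\alpha_1,\alpha_2$ are the rotation angles. The kernel (\ref{K}) is O(6) invariant, so validity of (\ref{crit}) for $|\alpha_1|,|\alpha_2|<\pi/3$ implies its validity for $|r|<\sqrt{3/2}$.

To prove the statement, let $G$ be the function (\ref{K}) for the difference $\eta=\rho-\rho_n$, and put
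\begin{equation}\label{E}
E(x)=G(x+i0)+G(-x+i0).
\end{equation}
Every even test function $\psi$ supported in $(-a,a)$ occurs in (\ref{pair}) for some $\varphi$ supported in $|r|<a$. Namely, take the Fourier transform of $\varphi$ to be $\hat\psi(\sqrt{k\circ k})/\!\int\!\d\omega$. This function is entire in $k$ and decreases rapidly for real $k$. Since $|\Im\sqrt{k\circ k}|\leq|\Im k|$, the Paley--Wiener--Schwartz theorem \cite[Sec.~7.3]{H} gives the required support. Consequently $K_\eta=0$ in the ball if and only if $E=0$ on $(-a,a)$.

For $x>1$ the points
\begin{equation}
\arcsin(\pm x+i0)=\pm\frac\pi2+i\arcosh x
\end{equation}
lie inside the half-plane where $\int e^{isy}\d\eta$ is holomorphic. Hence $E$ is real analytic on $(1,\infty)$. It vanishes on $(1,a)$, so it vanishes on $(1,\infty)$ and, being even, on the whole line. This means that $G(z)$ in the upper half-plane and $-G(-z)$ in the lower one have the same boundary value. They therefore form a single odd entire function \cite[Sec.~3.1]{H}. By the second inequality (\ref{ineq}), $\Im y\geq\arcosh2$ for $|z|\geq2$, so this function is bounded. By Liouville's theorem it is constant and, being odd, zero. Taking $y$ imaginary, we see that the Laplace transform of $\eta$ vanishes. Thus $\eta=0$.

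The equivalence between $K_\eta=0$ and $E=0$ also settles the case $a\leq1$. The solutions are then exactly the measures $\rho_n+\eta$ with $\int\cos(sy)\,\d\eta(s)=0$ as a distribution on $|y|<\arcsin a$. This is why both $\rho_3$ and (\ref{repair}) are possible for $n=3$, where $|r|\leq1$.

The above proof assumes a weight independent of $\omega$, and it uses the region where the action is complex. Neither is needed if the directions of the tensors are counted among the observables. {\it Let $\d m(s,\omega)$ be any measure of polynomial growth independent of the connections. Suppose that for every continuous $f$}
\begin{equation}\label{dir}
\lim_{\ve\to+0}\int f(\omega)e^{isy}\,\d m=\lim_{\ve\to+0}\int f(\omega)e^{iv\circ r-\ve|v|}\,\d^nv
\end{equation}
{\it as distributions in a fixed ball $|r|<a$, however small. Then $\d m=\d\rho_n\,\d\omega$.}

Indeed, $\d\rho_n\d\omega$ satisfies (\ref{dir}) by (\ref{main}). Disintegrate the difference of the two measures as $\d\eta_\omega(s)\,\d\kappa(\omega)$, with $\kappa$ finite and positive and $\int(1+s)^{-M}|\d\eta_\omega|=1$. The functions $G_{\eta_\omega}$ obey the growth bound given after (\ref{K}) uniformly in $\omega$. On a test function $\varphi(r)$ the limit can therefore be taken under the integral over $\d\kappa$. Let $f$ be arbitrary and let $\varphi$ run through a countable dense set. We obtain $G_{\eta_\omega}(x+i0)=0$ on $(-a,a)$ for $\kappa$-almost every $\omega$. A holomorphic function with zero boundary value on an interval vanishes, so $\eta_\omega=0$.

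Continuous areas can thus be kept in four Euclidean dimensions only at the cost of a more general weight. One is provided by the linearisation of a phase familiar in the theory of oscillatory integrals (Kuranishi's trick). Since $\int_0^\infty s^{N-1}(y/z)^Ne^{isy}\d s=(N-1)!\,(-iz)^{-N}$, formula (\ref{insert}) remains true after the replacements
\begin{equation}\label{jac}
\d\rho_n\,\d\omega\ \to\ (y/z)^n\,\d^nv,\qquad{:}P{:}\ \to\ P(vy/z).
\end{equation}
This weight depends on the connections. At $\ve=0$ it is positive for $|x|\leq1$ and in general complex for $|x|>1$.

Consider next the Lorentzian signature, starting with the unsplit SO(3,1) action (\ref{S}). Write $v=s\omega$ with $\omega\circ\omega=\pm1$, so that again $\d^nv=s^{n-1}\d s\,\d\omega$. The set of directions is now noncompact. As in \cite{K10}, we integrate over the scale first, with $\omega$ in a compact set symmetric under $\omega\to-\omega$, and remove this restriction last.

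For $\omega\circ\omega=1$, which includes the timelike triangles, the action is $s\arcsin x$ and (\ref{main}) applies without change. For $\omega\circ\omega=-1$, which includes the spacelike ones, the action is $s\arsinh x$, and we put $y=\arsinh z$. We use the standard Fourier integral
\begin{equation}
\frac{(n-1)!}{\cosh^nu}=\frac{2^{n-2}}\pi\int_{-\infty}^\infty
\Bigl|\Gamma\Bigl(\frac{n+is}2\Bigr)\Bigr|^2e^{isu}\d s,\qquad|\Im u|<\frac\pi2.
\end{equation}
At $u=y-i\pi/2$ it reads
\begin{equation}
\frac{(n-1)!}{(-iz)^n}=\int_{-\infty}^\infty w(s)e^{isy}\d s,\qquad
w(s)=\frac{2^{n-2}}\pi e^{\pi s/2}\Bigl|\Gamma\Bigl(\frac{n+is}2\Bigr)\Bigr|^2.
\end{equation}
Take the positive density $w(s)+w(-s)$ on $s>0$. Its integral with $e^{isy}$ differs from $(n-1)!\,(-iz)^{-n}$ by $2i\int_0^\infty w(-s)\sin(sy)\,\d s$. Since $w(-s)$ decays exponentially, this difference is holomorphic near the real axis. It is odd, so at $\ve\to0$ it cancels between $\omega$ and $-\omega$.

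On a test function $\varphi(r)$ the whole area integral thus equals the integral of the Fourier transform $\hat\varphi$ over the cone of retained directions. This tends to $(2\pi)^n\varphi(0)$ when the restriction is removed. In particular, {\it the unsplit SO(3,1) action satisfies (\ref{crit}) with}
\begin{equation}\label{lor}
\d\rho=\begin{cases}\d\rho_6(s),&v\circ v>0,\\[1mm]
s(s^2+4)(s^2+16)\coth(\pi s/2)\,\d s,&v\circ v<0.\end{cases}
\end{equation}

The split Lorentzian action with Barbero--Immirzi parameter $\gamma$, used in \cite{K09,K10}, admits an analogue of (\ref{repair}). The variables ${\bf v},{\bf r}$ are complex 3-vectors, and
\begin{equation}
S=uy+u^*y^*,\quad u=\tfrac12(1+i/\gamma)\sqrt{{\bf v}^2},\quad
y=\arcsin z,\quad z={\bf v}\cdot{\bf r}/\sqrt{{\bf v}^2}.
\end{equation}
The radial part of $\d^6{\bf v}$ is proportional to $|u|^4\d^2u$. Replace it by $|u^2-1|^2\d^2u$ and regularise by $e^{-\ve|u|^2}$. The integral over $u$ tends to $\pi^2(\partial_y^2+1)(\partial_{y^*}^2+1)\delta^2(y)$. Away from $z=0$ it tends to zero uniformly, so the cuts of arcsin play no role. Now $(\partial_y^2+1)(\sin^ky\cos y)$ at $y=0$ equals 2 for $k=2$ and vanishes for all other $k\geq0$. Hence on a test function $\varphi(z)$ we get
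\begin{equation}
\pi^2(\partial_y^2+1)(\partial_{y^*}^2+1)\bigl[\varphi(\sin y)|\cos y|^2\bigr]_{y=0}
=\pi^2\partial_z^2\partial_{z^*}^2\varphi(0).
\end{equation}
This is just what $|u|^4\d^2u$ gives with the linear exponent $uz+u^*z^*$. Integrating over the directions as before, we find that {\it the nonnegative measure}
\begin{equation}\label{holst}
\Bigl|1-\frac4{(1+i/\gamma)^2{\bf v}^2}\Bigr|^2\d^6{\bf v}
\end{equation}
{\it turns $e^{iS}$ into a constant multiple of $\delta^6({\bf r})$.}

Discrete areas have appeared in related settings. Kawamoto, Sato and Uchida \cite{KSU} obtain integer areas in SU(2) lattice BF theory by requiring the exponential of a logarithmic action to be single-valued, under a constraint which aligns the area vector with the curvature. We impose neither condition, and both the allowed areas and their weights follow from (\ref{crit}). The pattern in (\ref{lor}) resembles that found by Freidel, Livine and Rovelli \cite{FLR} for lengths in 2+1 dimensions. Our $s$, however, is an integration variable, and we make no claim about the spectrum of an operator.

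Let us return to the Euclidean measure (\ref{mu}) and find the expectation values $\langle\Psi\rangle=\int{:}\Psi(-iv){:}\,\d\mu/\!\int\!\d\mu$ of polynomials in the area tensors on a finite complex. The areas are integrated first. With the initial connections fixed, $\prod\D\Omega$ is the product of $\D R_\st$ over $\st\notin\F$ and of the Haar measure $\D U$ on the remaining (gauge) connections \cite{K09}. We take flat boundary data, meaning that the $t$-like curvatures equal 1 whenever all the others do. Write $\D R\propto H(r)\,\d^6r$ with $H(0)=1$. The distributions (\ref{insert}) are supported at $r=0$, where the rest of the integrand is smooth. Hence for arbitrary $\tau$
\begin{equation}\label{vev}
\langle\Psi\rangle=\Psi\Bigl(\frac\partial{\partial r}\Bigr)
\Bigl[\,\prod_{\st\notin\F}H(r_\st)\int\exp\Bigl(-\sum_{\st\in\F}S\bigl(\tau_\st,R_\st(r,U)\bigr)\Bigr)\D U\Bigr]_{r=0}.
\end{equation}
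For $\d\mu_0$ the same formula holds with $\tau\circ R$ in place of $S(\tau,R)$, and these two functions differ by $O(r^3)$. Therefore {\it the measures (\ref{mu0}) and (\ref{mu}) give the same means and two-point functions of area tensors for all $\tau$, and the same moments of all orders for $\tau=0$.} The same argument applies to the split measures corrected by (\ref{repair}), and recovers the single-area formulas stated in \cite{K04}. The ordering (\ref{order}) is essential here.

At $\tau=0$ the triangles are independent, and $H$ generates the moments for each of them. The distribution given in \cite{K04} rests on a formal splitting of the exponent, which omits the factors $\cos{}^\mp\phi$ in $v\circ R=\sum_\pm({}^\pm v\circ{}^\pm\!R)\cos{}^\mp\phi$, where $^\pm\phi$ are the SU(2) angles. So the unsplit case needs a separate calculation.

If $\d R=RX$, then $\d r=(RX+X\bar R)/2$. On antisymmetric $X$ this map has the eigenvalues $(\zeta_a+\zeta_b)/2$, $a<b$, where $\zeta_a$ runs through the eigenvalues $e^{\pm i\alpha_1},e^{\pm i\alpha_2}$ of $R$. Their product is $1/H$, so
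\begin{equation}\label{H}
H(r)=\frac4{c_1c_2(c_1+c_2)^2},\qquad c_k=\sqrt{1-r_k^2},\qquad r_k=\sin\alpha_k.
\end{equation}
Let $p_1=p^{12}$ and $p_2=p^{34}$ be the components of a tensor $p$ in a frame where the other independent components vanish. We claim that {\it $\langle\Psi\rangle=\int\Psi(p)\nu(p)\,\d^6p$ with the positive density}
\begin{equation}\label{nu}
\nu(p)=\frac2{\pi^4(p_2^2-p_1^2)}\int_0^{\pi/2}\cot2\theta\;
K_0\Biggl(\sqrt{\frac{p_1^2}{\sin^2\theta}+\frac{p_2^2}{\cos^2\theta}}\,\Biggr)\d\theta.
\end{equation}
Here $K_0$ is the modified Bessel function, and the formula applies off the null set $p_1p_2(p_1^2-p_2^2)=0$.

For positivity, pair $\theta<\pi/4$ with $\pi/2-\theta$. The cotangent changes sign, and the squared argument of $K_0$ changes by $(p_2^2-p_1^2)(\sin^{-2}\theta-\cos^{-2}\theta)$. Since $K_0$ decreases, the integral has the sign of $p_2^2-p_1^2$.

It remains to check that $L(r)=\int\nu(p)e^{p\circ r}\d^6p$ equals $H(r)$ for $|r_1|,|r_2|<1$. The selfdual and antiselfdual parts of $p$ have the norms $|p_1\pm p_2|/\sqrt2$, and $\nu$ depends on these only. To each part we apply the 3-dimensional formula $b\int f(|{\bf p}|)e^{{\bf p}\cdot{\bf b}}\d^3{\bf p}=2\pi\int_{-\infty}^\infty tf(|t|)e^{tb}\d t$, where $b=|{\bf b}|$. This gives
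\begin{equation}
(r_1^2-r_2^2)L(r)=4\pi^2\int(p_1^2-p_2^2)\,\nu\,e^{p_1r_1+p_2r_2}\,\d p_1\d p_2.
\end{equation}
Insert (\ref{nu}), substitute $p_1=\xi_1\sin\theta$, $p_2=\xi_2\cos\theta$, and use $\int K_0(|\xi|)e^{\xi\cdot b}\d^2\xi=2\pi/(1-b^2)$ for $|b|<1$. The Jacobian cancels the poles of $\cot2\theta$, so the integrals converge absolutely. We obtain
\begin{equation}
(r_1^2-r_2^2)L(r)=-\frac8\pi\int_0^{\pi/2}\frac{\cos2\theta\,\d\theta}{c_1^2\sin^2\theta+c_2^2\cos^2\theta}
=\frac{4(c_2-c_1)}{c_1c_2(c_1+c_2)}.
\end{equation}
Since $r_1^2-r_2^2=c_2^2-c_1^2$, this proves $L=H$ for $r_1^2\neq r_2^2$, and by continuity everywhere. In particular, $\nu$ is normalised and has finite exponential moments near $r=0$. From $H=1+|r|^2+\ldots$ we get $\langle|v|^2\rangle=12$, whereas the formally split SU(2) distribution of \cite{K04} gives 3.

To summarise, the canonical quantisation and correspondence principles do not require a selfdual splitting of the Regge action. For the unsplit SO(4) action they determine a unique weight depending on the area, the discrete one in (\ref{mu}). Its counterparts are (\ref{rhon}) in other dimensions and (\ref{lor}) in Lorentzian signature. The split actions also need a modified area measure, such as (\ref{repair}) or (\ref{holst}). These results concern independent area tensors. We have not treated the reduction to ordinary Regge calculus, nor positivity of the area distribution at $\tau\neq0$.

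\end{document}
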